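\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the bimodule characterization of relative weak mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cameron, Fang and Mukherjee characterized weak mixing of an inclusion $B\subset M$ of finite von Neumann algebras, relative to a subalgebra $A$, by the condition that $B$ contain every $x\in M$ with $Ax\subset\sum_{i=1}^n x_iB$ for some $x_1,\ldots,x_n\in M$. We give a short proof of their theorem that uses only bounded operators. The point is that Popa's averaging argument produces spectral projections which are already finite sums $\sum_i x_ie_Bx_i^*$ with $x_i\in M$, so that they need not be cut down or approximated. Two examples show how the theorem has to be read when $A\not\subset B$ or $M$ is not separable.
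\end{abstract}

\section{Introduction}

In~\cite{JS}, Jolissaint and Stalder carried the notion of weak mixing from ergodic theory over to abelian subalgebras of finite von Neumann algebras. Cameron, Fang and Mukherjee~\cite{CFM} treated general subalgebras and introduced a relative version. Given $A\subset B\subset M$, they call $B\subset M$ \emph{weakly mixing relative to $A$} when there are unitaries $u_\lambda\in A$ with
\begin{equation}\label{E:def}
\lim_\lambda\|\E_B(xu_\lambda y)-\E_B(x)u_\lambda\E_B(y)\|_2=0,\quad\forall x,y\in M.
\end{equation}
Their main result \cite[Theorem 5.1]{CFM} says that this happens exactly when $B$ contains every $x\in M$ for which $Ax$ lies in a finitely generated right $B$-submodule of $M$. It also gives two equivalent conditions on the basic construction $\langle M,e_B\rangle$. Fang, Gao and Smith~\cite{FGS} proved a version for intermediate subalgebras by the same method, and Jolissaint~\cite{Jo} found an elementary argument in the case of group algebras.

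The hard part of the theorem is to produce such elements $x$ when weak mixing fails. The proofs in~\cite{CFM,FGS} start from the averaging argument of Popa~\cite{Po2} (see also Christensen~\cite{Chr}), which gives a projection of finite trace in $A'\cap\langle M,e_B\rangle$. They then take four further steps, modelled on \cite[Section 1.4]{Po1}. The range of the projection is cut down by the center of $B$ to make it finitely generated, using \cite[Lemma A.1]{Va}. An orthonormal basis of unbounded operators is chosen. The pull-down map is applied on $L^1$. Finally, a second cut-down, by projections of $A'\cap M$, makes the basis bounded. The opposite implication uses a separate approximation lemma for finite projections.

In this note we show that all of these steps can be omitted. The earlier proofs use little about the average beyond the finiteness of its trace. We keep track of two more properties of the operators $ye_By^*$. Each takes one line to verify and survives averaging. Together with the comparison theorem for projections, they show that the spectral projections of the average have the form $\sum_{i=1}^nx_ie_Bx_i^*$ with $x_i\in M$, and the theorem can be read off from this formula.

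Both properties have precedents. Cui and Ma \cite[Lemma 2.1]{CM} combine a trace bound on central projections with comparison in a matrix algebra, just as we do, to obtain finitely generated Hilbert bimodules over an abelian subalgebra from a particular operator. Our second property is an elementary substitute for the push-down lemma of~\cite{PP,ILP}, which Houdayer and Isono~\cite{HI} used in their type III version of Popa's intertwining theorem. What is offered here is their combination in Proposition~\ref{P:key} and the resulting proof. None of the results just mentioned is assumed.

Section~\ref{S:averages} proves the formula for spectral projections, and Section~\ref{S:main} proves the theorem. Section~\ref{S:examples} recovers the theorem of~\cite{FGS} and shows by examples that the first arXiv version of~\cite{CFM} needs two corrections. That version allows arbitrary $A$ (the published one assumes $A\subset B$), and it asks for a sequence of unitaries without assuming separability. Theorem~\ref{T:main} is formulated so as to hold for all $A$, $B$ and $M$.

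We end the introduction with notation and the textbook facts that we use. Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $A,B$ be von Neumann subalgebras containing the unit of $M$. We write $\hat x$ for the vector of $L^2(M)$ given by $x\in M$, $\E_B$ for the $\tau$-preserving expectation onto $B$, and $M\ominus B$ for its kernel. Let $e=e_B$ be the projection onto $L^2(B)$ and put $N=\langle M,e_B\rangle$. The following can be found in \cite[Chapter 4]{SS}.
\begin{itemize}
\item $N$ is the commutant of the right action of $B$ on $L^2(M)$. Moreover $eNe=Be$, and $\|be\|=\|b\|$ for $b\in B$.
\item $N$ has a faithful normal semifinite trace $\Tr$ with $\Tr(xey)=\tau(xy)$ for $x,y\in M$. The span of $MeM$ is dense in $\{z\in N:\Tr(z^*z)<\infty\}$ for the norm $\|z\|_{2,\Tr}=\Tr(z^*z)^{1/2}$.
\item $\Tr$ is a sum of positive vector functionals. Hence $\Tr$ on $N_+$ and $\|\cdot\|_{2,\Tr}$ on $N$ are lower semicontinuous in the weak operator topology.
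\end{itemize}
If $z\in N$ and $x,y\in M$, then $exzye=be$ for some $b\in B$, and $\Tr(be)=\tau(b)=\langle be\hat1,\hat1\rangle$. Thus
\begin{equation}\label{E:pairing}
\Tr(zyex)=\langle z\hat y,\widehat{x^*}\rangle .
\end{equation}
We also use the comparison theorem \cite[Theorem V.1.8]{Ta}: for projections $P,Q$ in a von Neumann algebra, there is a central projection $q$ such that $qQ\precsim qP$ and $(1-q)P\precsim(1-q)Q$.

\section{Averages in $\langle M,e_B\rangle$}\label{S:averages}

Fix a finite set $G\subset M$, and put
\[
d=\sum_{y\in G}yey^*,\qquad C=\sum_{y\in G}\|y\|^2 .
\]
Let $K_G$ be the weak operator closed convex hull of $\{udu^*:u\in\U(A)\}$. It is a weak operator compact subset of $N_+$.

\begin{Lemma}\label{L:two}
Every $T\in K_G$ has the following properties:
\begin{enumerate}
\item[{\rm(a)}] $\Tr(qT)\leq C\Tr(qe)$ for every central projection $q\in N$;
\item[{\rm(b)}] $TR\hat1\in\{\hat x:x\in M,\ \|x\|\leq C\|R\|\}$ for every $R\in N$.
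\end{enumerate}
\end{Lemma}

\begin{proof}
Let $w\in M$, and write $ew^*Re=be$ with $b\in B$ and $\|b\|\leq\|w\|\|R\|$. Then
\[
\Tr(qwew^*)=\Tr(qew^*we)\leq\|w\|^2\Tr(qe),\qquad wew^*R\hat1=\widehat{wb}.
\]
Taking $w=uy$ and summing over $y\in G$ gives (a) and (b) for $T=udu^*$. Each property defines a convex, weak operator closed subset of $N_+$. For (a) this follows from the lower semicontinuity of $\Tr$, and for (b) from the weak compactness of the closed balls of $M$ in $L^2(M)$.
\end{proof}

\begin{Proposition}\label{P:key}
Let $T\in K_G$, $c>0$ and $p=\chi_{[c,\infty)}(T)$. For any integer $n>C/c$, there are $x_1,\ldots,x_n\in M$ such that
\[
p=\sum_{i=1}^nx_iex_i^*.
\]
\end{Proposition}

\begin{proof}
Compare $P=\diag(p,0,\ldots,0)$ with $Q=\diag(e,\ldots,e)$ in $M_n(N)$. We obtain a central projection $q\in N$ with $qQ\precsim qP$ and $(1-q)P\precsim(1-q)Q$. Since $cp\leq T$, property (a) gives
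\[
n\Tr(qe)\leq\Tr(qp)\leq (C/c)\Tr(qe).
\]
As $\Tr(qe)\leq1$ and $n>C/c$, all three terms vanish. So $qp=0$, and therefore $P\precsim Q$. Take $V\in M_n(N)$ with $VV^*=P$ and $V^*V\leq Q$. The entries $v_1,\ldots,v_n$ of its first row satisfy
\[
p=\sum_{i=1}^nv_iv_i^*,\qquad v_i=pv_ie.
\]
By functional calculus, $p=TS$ for some $S\in N$. Hence $v_i\hat1=T(Sv_i)\hat1$, which by property (b) equals $\hat x_i$ for some $x_i\in M$. The operators $v_i$ and $x_ie$ are right $B$-linear, vanish on $L^2(B)^\perp$ and agree at $\hat1$. Thus $v_i=x_ie$.
\end{proof}

\section{Relative weak mixing}\label{S:main}

We now come to the theorem of Cameron, Fang and Mukherjee.

\begin{Theorem}\label{T:main}
For arbitrary von Neumann subalgebras $A,B$ of $(M,\tau)$, the following are equivalent:
\begin{enumerate}
\item there is a net $(u_\lambda)$ of unitaries in $A$ such that
\[
\lim_\lambda\|\E_B(xu_\lambda y)\|_2=0,\quad\forall x\in M\ominus B,\ y\in M;
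\]
\item every $z\in A'\cap\langle M,e_B\rangle$ with $\Tr(z^*z)<\infty$ satisfies $e_Bze_B=z$;
\item every projection $p\in A'\cap\langle M,e_B\rangle$ with $\Tr(p)<\infty$ satisfies $e_Bpe_B=p$;
\item whenever $x,x_1,\ldots,x_n\in M$ and $Ax\subset\sum_{i=1}^nx_iB$, we have $x\in B$.
\end{enumerate}
If $M$ has separable predual, the net in {\rm 1} can be taken to be a sequence.
\end{Theorem}

Before the proof, we relate condition 1 to the formulations in~\cite{CFM}. Suppose that $A\subset B$, and put $x_0=x-\E_B(x)$ and $y_0=y-\E_B(y)$. For $u\in\U(A)$, bimodularity of $\E_B$ gives
\[
\E_B(xuy)-\E_B(x)u\E_B(y)=\E_B(x_0uy)=\E_B(x_0uy_0).
\]
So a net satisfies condition 1 if and only if it satisfies \eqref{E:def}, if and only if
\begin{equation}\label{E:twosided}
\lim_\lambda\|\E_B(xu_\lambda y)\|_2=0,\quad\forall x,y\in M\ominus B.
\end{equation}
The last form is the one appearing in \cite[Theorem 5.1]{CFM}. In particular, we have the following.

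\begin{Corollary}
Let $A\subset B\subset M$. Each of the conditions {\rm 2, 3} and {\rm 4} is equivalent to weak mixing of $B\subset M$ relative to $A$. When $M$ has separable predual, a sequence may be used in the definition.
\end{Corollary}

\begin{proof}[Proof of Theorem~\ref{T:main}]
``$1\Rightarrow2$''. Fix $x\in M\ominus B$ and $y\in M$. For $w=aeb$ with $a,b\in M$, condition 1 gives
\[
\Tr(u_\lambda wu_\lambda^*\,yex)=\tau\bigl(\E_B(xu_\lambda a)\,\E_B(bu_\lambda^*y)\bigr)\longrightarrow0 .
\]
The left side is bounded by $\|w\|_{2,\Tr}\|yex\|_{2,\Tr}$. By density, it therefore tends to $0$ for every $w\in N$ with $\Tr(w^*w)<\infty$. For $w=z$ it does not depend on $\lambda$, so $\langle z\hat y,\widehat{x^*}\rangle=0$ by \eqref{E:pairing}. Thus the range of $z$ lies in $L^2(B)$, that is, $ez=z$. The same applies to $z^*$, and so $eze=z$.

``$2\Rightarrow3$'' is immediate.

``$3\Rightarrow4$''. Let $p$ be the projection onto the closed linear span of $\widehat{AxB}$. This space is invariant under the left action of $A$ and the right action of $B$, so $p\in A'\cap N$. Also $p\leq r_1\vee\cdots\vee r_n$, where $r_i\precsim e$ is the range projection of $x_ie$. Hence $\Tr(p)\leq n$. By 3, $p\leq e$, so $\hat x\in L^2(B)$ and $x\in B$.

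``$4\Rightarrow1$''. Let $F\subset M\ominus B$ and $G\subset M$ be finite, and let $d$ and $K_G$ be as in Section~\ref{S:averages}. By compactness and lower semicontinuity, $\|\cdot\|_{2,\Tr}$ attains its minimum on $K_G$, and this minimum is finite. The minimizer $T$ is unique by the parallelogram law. Hence $uTu^*=T$ for all $u\in\U(A)$, and $T\in A'$.

Let $c>0$, and write $p=\chi_{[c,\infty)}(T)\in A'$ as $\sum_{i=1}^nx_iex_i^*$ by Proposition~\ref{P:key}. For $m\in M$ we have $p\hat m=\hat w$, where $w=\sum_ix_i\E_B(x_i^*m)\in M$. Since $ap\hat m=p\,\widehat{am}$ for $a\in A$,
\[
aw=\sum_{i=1}^nx_i\E_B(x_i^*am)\in\sum_{i=1}^nx_iB,\quad\forall a\in A.
\]
By 4, $w\in B$. Thus $p\leq e$, and letting $c\to0$ gives $eT=T$.

It follows that the weak operator continuous linear functional
\[
\varphi(S)=\sum_{x\in F}\langle S\widehat{x^*},\widehat{x^*}\rangle
\]
vanishes at $T$. On the other hand, for $u\in\U(A)$,
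\[
\varphi(udu^*)=\sum_{x\in F,\,y\in G}\|ey^*u^*\widehat{x^*}\|^2=\sum_{x\in F,\,y\in G}\|\E_B(xuy)\|_2^2 .
\]
Since $T$ lies in the closed convex hull of the operators $udu^*$, these sums have infimum $0$. For each triple $\lambda=(F,G,k)$ with $k\geq1$, choose $u_\lambda$ making the sum less than $1/k$. This is the required net.

Finally, suppose that $M$ has separable predual. Choose finite sets $F_k$ and $G_k$ increasing to $\|\cdot\|_2$-dense subsets of $M\ominus B$ and $M$, and let $u_k=u_{(F_k,G_k,k)}$. For every unitary $u$,
\begin{equation}\label{E:approx}
\|\E_B(xuy)-\E_B(x'uy')\|_2\leq\|x-x'\|_2\|y\|+\|x'\|\|y-y'\|_2 .
\end{equation}
Approximating first $x$ and then $y$, we see that $(u_k)$ satisfies 1.
\end{proof}

\section{Further results and examples}\label{S:examples}

\subsection{Intermediate subalgebras}

The same argument applies when the target $B$ is replaced by a larger algebra.

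\begin{Proposition}
Let $B\subset D\subset M$ and $A\subset M$ be von Neumann subalgebras. Theorem~\ref{T:main} remains true if $M\ominus B$ is replaced by $M\ominus D$ in {\rm 1}, and the conclusions of {\rm 2, 3} and {\rm 4} are replaced by $e_Dze_D=z$, $e_Dpe_D=p$ and $x\in D$.
\end{Proposition}

\begin{proof}
Keep $N$, $\Tr$ and Section~\ref{S:averages} unchanged, and repeat the proof with $x\in M\ominus D$ in ``$1\Rightarrow2$'' and $F\subset M\ominus D$ in ``$4\Rightarrow1$''. The first step now shows that $z$ and $z^*$ have range in $L^2(D)$. In ``$3\Rightarrow4$'' we get $p\leq e_D$. In ``$4\Rightarrow1$'' we get $w\in D$, hence $e_DT=T$, and again $\varphi(T)=0$.
\end{proof}

For $u\in\U(B)$ we have $\E_B(xuy)-\E_B(\E_D(x)u\E_D(y))=\E_B((x-\E_D(x))uy)$. So when $A=B$, condition 1 is the relative weak asymptotic homomorphism property of $B\subset D\subset M$, and we recover \cite[Theorem 3.1]{FGS}.

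\subsection{The form of the first condition}

For every $A$, condition 1 implies \eqref{E:twosided} and is implied by \eqref{E:def}. When $A\not\subset B$, neither of these can take its place in Theorem~\ref{T:main}.

\begin{Example}
Let $A=M=\cc\oplus\cc$ with the uniform trace, $B=\cc1$ and $u=(1,-1)$. Then $M\ominus B=\cc u$ and $\E_B(u^3)=0$, so the constant sequence $u$ satisfies \eqref{E:twosided}. However, $Au\subset B+uB$ and $u\notin B$, so condition 4 fails.

Next let $A=M$ be diffuse and $B=\cc1$. The powers of a Haar unitary satisfy condition 1. If a net satisfied \eqref{E:def}, then taking $x=y=1$ would give $\|u_\lambda-\tau(u_\lambda)1\|_2\to0$. For a nonzero self-adjoint $x$ of trace zero, this forces $|\tau(xu_\lambda x)|\to\tau(x^2)>0$, which contradicts \eqref{E:def}.
\end{Example}

Our last example shows that nets are needed in the nonseparable case, even when $A=B$.

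\begin{Example}
Let $\Gamma_0$ be an uncountable group, and let $X$ be the disjoint union of the coset spaces $\Gamma_0/H$ over all countable subgroups $H$. Put $\Lambda=\bigoplus_X\mathbb Z/2\mathbb Z$, $\Gamma=\Lambda\rtimes\Gamma_0$, $M=L(\Gamma)$ and $A=B=L(\Gamma_0)$. We identify group elements with the corresponding unitaries.

Every nontrivial element of $\Lambda$ has countable stabilizer in $\Gamma_0$. So for $g_1,g_2\in\Gamma\setminus\Gamma_0$, only countably many $h\in\Gamma_0$ satisfy $g_1hg_2\in\Gamma_0$. For each finite $F\subset\Gamma\setminus\Gamma_0$ we can therefore choose $h_F\in\Gamma_0$ with $Fh_FF\cap\Gamma_0=\emptyset$. By \eqref{E:approx}, the net $(h_F)$ satisfies \eqref{E:twosided}, so conditions 1--4 hold.

On the other hand, any sequence $(u_k)$ of unitaries in $B$ lies in $L(H)$ for some countable subgroup $H$. Let $g\in\Lambda$ generate the copy of $\mathbb Z/2\mathbb Z$ at the point $H\in\Gamma_0/H$. Then $g\in M\ominus B$ commutes with $L(H)$, and $\|\E_B(gu_kg)\|_2=1$ for all $k$. Thus no sequence satisfies \eqref{E:twosided}.
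\end{Example}

\end{document}
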